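\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{notn}{Notation}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}\def\E{\mathbb E}\def\P{\mathbb P}
\def\cT{\mathcal T}\def\cA{\mathcal A}\def\cO{\mathcal O}\def\cN{\mathcal N}
\def\Re{\operatorname{Re}}
\begin{document}
\title{Brownian-Time Processes: The Converse of the PDE Connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brownian-time processes solve a fourth order PDE in which the initial function appears as a source. We classify the equations of this kind that can be solved by a stochastic process. If $L$ is elliptic, of any order and with variable coefficients, in dimension at least two, and if expectations of some process solve $\partial_tu=Lu+\sum_{j\le J}c_j(t)M_jf$, then $L$ is a polynomial in a second order operator. Conversely, every such polynomial is realized, for small times, by a diffusion run with an independent clock. With a single source term the order must be four and the clock Brownian. For constant coefficients the classification needs neither ellipticity nor a finite sum. For variable coefficients finiteness is essential: we construct a probabilistic solution of a new fourth order PDE whose operator is not such a polynomial.
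\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}
Take a diffusion $X^x$ in $\R^d$, with generator $A$ and starting point $x$, and an independent real Brownian motion $B$ with $B(0)=0$. Allouba and Zheng \cite{AZ} named $X^x(|B(t)|)$ a Brownian-time process (BTP). They found that $u(t,x)=\E f(X^x(|B(t)|))$ satisfies
\begin{equation}\label{AZ}
\partial_tu=\frac12A^2u+\frac{Af}{\sqrt{2\pi t}},\qquad u(0,\cdot)=f.
\end{equation}
A differential operator that generates a Markov process has order at most two \cite{Co}, and \eqref{AZ} escapes this restriction by remembering $f$. Which higher order equations can be solved by a genuine process once such a memory is allowed? The following constructions are known.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item Equations without memory can be treated with signed measures (Krylov \cite{K}, Hochberg \cite{H}) or with complex valued processes (Funaki \cite{F}).
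\item Burdzy's iterated Brownian motion \cite{Bu}, the Markov snake, and the excursion-based processes of \cite{AZ} have the one dimensional laws of a BTP, so they solve \eqref{AZ}. See also DeBlassie \cite{De}.
\item Baeumer, Meerschaert, and Nane \cite{BMN} reach the operator $A^n$, with $n-1$ memory terms, by using an inverse stable clock. Related equations and clocks are in \cite{BOS,KL,N2,TV}.
\end{enumerate}
These works begin with a process and derive its equation. We begin with the equation and assume nothing about the process. We know of no earlier converse of this kind.

Let $G\subset\R^d$ be open and connected. Let $L=\sum_{|\alpha|\le m}l_\alpha(x)\partial^\alpha$ have order $m>2$ and real smooth coefficients on $G$, and put $\ell(x,\xi)=\sum_{|\alpha|=m}l_\alpha(x)\xi^\alpha$. We call $L$ elliptic if $\ell(x,\xi)\ne0$ for real $\xi\ne0$. We study
\begin{equation}\label{PDE}
\begin{cases}\partial_tu=Lu+M_tf;&0<t<T,\ x\in G,\\ u(0,x)=f(x);&x\in G.\end{cases}
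\end{equation}
The \emph{memory term} $M_t$ is a real differential operator in $x$ of order less than $m$. Its coefficients are measurable in $t$ and smooth in $x$. On compact subsets of $G$, they and each of their $x$-derivatives are bounded by a function in $L^1_{\rm loc}[0,T)$. The memory has \emph{finite rank} if
\[M_t=\sum_{j=1}^Jc_j(t)M_j,\qquad c_j\in L^1_{\rm loc}[0,T),\]
where the $M_j$ have smooth coefficients and order less than $m$. The equations in (b) and (c) above, namely \eqref{AZ} and its version for $A^n$, are of this form.

A \emph{probabilistic solution} is a family of $\R^d$-valued random variables $Z^x_t$, with laws measurable in $(t,x)$, such that $u(t,x)=\E f(Z_t^x)$ solves \eqref{PDE} weakly for every $f\in C_c^\infty(\R^d)$. This means that, for all $\varphi\in C_c^\infty([0,T)\times G)$,
\begin{equation}\label{weak}
-\iint u\,(\partial_t+L^*)\varphi\,dx\,dt=\int f(x)\Big(\varphi(0,x)+\int M_t^*\varphi(t,x)\,dt\Big)dx.
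\end{equation}
The set $G$ and the time $T>0$ may be arbitrarily small.

Section 1 gives the restrictions that no choice of memory can remove.

\begin{thm}\label{thm:any}
Suppose that \eqref{PDE} has a probabilistic solution.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item If $d\ge2$ and $L$ is elliptic, then $m=2n$ and $\ell=a^n$, where $a(x,\cdot)$ is a positive definite quadratic form.
\item If $d\ge1$ and $L$ has constant coefficients, elliptic or not, then $L=Q(A)$. Here $Q$ is a real monic polynomial and $A$ generates a possibly degenerate Brownian motion with drift.
\end{enumerate}
\end{thm}

Suppose that $L=Q(A)$ with $Q$ monic of degree $n\ge2$. For large $q$, let $\phi(q)=q^{1/n}+O(1)$ be the largest root of $Q(\phi)=q$. It is a convergent Laurent series in $q^{-1/n}$. Define the \emph{canonical memory} $M_t^{Q,A}$ by
\begin{equation}\label{can}
I+\int_0^\infty e^{-qt}M^{Q,A}_t\,dt=\frac1q\,\frac{Q(\phi)-Q(A)}{\phi-A}\circ(\phi-A1),
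\end{equation}
where the quotient is a polynomial in $\phi$ and $A$, and the function $\phi-A1$ acts by multiplication. This memory has finite rank, and its $c_j(t)$ are convergent series in the powers $t^{i/n-1}$, $i\ge1$. Our main result, proved in Section 2, is

\begin{thm}\label{thm:main}
Let $d\ge2$ and let $L$ be elliptic. If \eqref{PDE} has a probabilistic solution and its memory has finite rank, then
\[L=Q(A),\]
where $Q$ is a real monic polynomial with constant coefficients and $A$ is a second order operator with real smooth coefficients and positive definite principal symbol. Moreover, for $0<t_1<T$, the coefficients of
\begin{equation}\label{flat}
\int_0^{t_1}e^{-qt}\big(M_t-M_t^{Q,A}\big)\,dt
\end{equation}
decay faster than every power of $q$ as $q\to\infty$.
\end{thm}

\begin{rem}
By Theorem \ref{thm:any}, no memory term makes $-\Delta^2$ probabilistic, whatever lower order terms are added. This includes the linearized Kuramoto--Sivashinsky and Cahn--Hilliard operators. The operators $\partial_1^4+\partial_2^4$ and $\Delta^2+\partial_1$ are excluded too. By Theorem \ref{thm:main}, $\Delta^2+V(x)$ in $d\ge2$ admits a memory of finite rank with a probabilistic solution only if $V$ is constant.
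\end{rem}

In Section 3 we prove the converse and identify the process. Call an operator on $\R^d$ \emph{regular} if it is uniformly elliptic and its coefficients are bounded with all their derivatives. Let $A$ be regular with positive principal symbol, or as in Theorem \ref{thm:any}(ii). Adding a constant to $A$ and translating $Q$, which does not affect \eqref{can}, we may assume that $\kappa=-A1\ge0$. Let $X^x$ be the diffusion with generator $A+\kappa$, stopped forever at rate $\kappa(X^x)$. The function $\Pi$ with Laplace transform $\phi(q)/q$ is asymptotic to $t^{-1/n}/\Gamma(1-1/n)$ at $0$, and it is positive and decreasing on some interval $(0,t_0)$. Let $\Theta$ be the inverse of an independent driftless subordinator with L\'evy tail $\Pi1_{(0,t_0)}$.

\begin{thm}\label{thm:proc}
Let $G=\R^d$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $X^x(\Theta_t)$ is a probabilistic solution of \eqref{PDE} on $(0,t_0)$, with $L=Q(A)$ and $M_t=M_t^{Q,A}$.
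\item In Theorem \ref{thm:main}, let $L$ be regular. Suppose that each $c_j$ is, near $0$, a finite sum of functions $t^\gamma g(t)$ with $\gamma>-1$ and $g$ analytic at $0$. Then $A$ is regular, and there is $t_1>0$ such that $Z_t^x$ has the law of $X^x(\Theta_t)$ for almost all $(t,x)\in(0,t_1)\times\R^d$.
\end{enumerate}
\end{thm}

An operator $A$ as in Theorem \ref{thm:main} agrees with a regular one on any relatively compact subset of $G$. So the condition $L=Q(A)$ is, locally, both necessary and sufficient.

For equations with one memory term only the Brownian clock survives. Put
\[c_\mu(t)=(2\pi t)^{-1/2}e^{-\mu^2t/2}-\mu\,\P(B(t)>\mu t),\qquad\mu\in\R.\]

\begin{thm}\label{thm:BTP}
Let $d\ge2$ and let $L$ be elliptic. Suppose that $\partial_tu=Lu+c(t)Mf$ has a probabilistic solution. Then $m=4$,
\[L=\tfrac12A^2+\mu A,\]
and $M$ is a multiple of $A$, for some $\mu\in\R$ and some elliptic diffusion generator $A$ $($so $A1=0)$. Conversely, for regular $A$, the process $X^x(\sup_{s\le t}(B(s)+\mu s))$ solves the equation with memory $c_\mu(t)A$ for all $t>0$.

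If $c(t)$ is a power of $t$, the equation is exactly \eqref{AZ}. If in addition $G=\R^d$ and $L$ is regular, then $Z_t^x$ has the law of the BTP $X^x(|B(t)|)$ for almost all $(t,x)\in(0,T)\times\R^d$.
\end{thm}

In Section 4 we show that Theorem \ref{thm:main} fails without the finite rank hypothesis. The counterexample is a new PDE connection.

\begin{thm}\label{thm:new}
Let $d\ge2$, and let $G$ be a ball whose closure lies in $\{x_1>0\}$. The elliptic operator
\begin{equation}\label{exotic}
L=\Big(\partial_1^2+x_1^{10}\sum_{j=2}^d\partial_j^2-\frac{425}{12\,x_1^2}\Big)^2-\frac{1024}{x_1^4}
\end{equation}
is not a polynomial in a second order operator. Nevertheless, for some $T>0$, equation \eqref{PDE} has a probabilistic solution with a memory $M_t=\sum_{j\ge1}t^{j/2-1}M_j$, where the $M_j$ have order at most two.
\end{thm}

\begin{rem}
The equation involves only one dimensional laws, so by (b) it cannot determine more than these. For variable coefficients and memory of infinite rank we determine only the principal symbol. We do not treat equations of higher order in time, such as those of \cite{N1}.
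\end{rem}

The proof of Theorem \ref{thm:main} has two parts. Positivity gives exponential moments, and these force $L-q$ to have a second order factor for large $q$. The first step of this argument is related to Marcinkiewicz's theorem \cite{Ma}. We then regard the factor as an algebraic function of $q$, in the spirit of Burchnall and Chaundy \cite{BC}, and show that its curve is a line.

\begin{notn}
Throughout, $q=h^{-m}$ and $P=1-h^mL$. A star denotes the formal transpose. We write $\R[[h]]$ and $\R((h))$ for formal power series and formal Laurent series. Constants $C$ may change from line to line.
\end{notn}

\section{Proof of Theorem \ref{thm:any}}
Both sides of \eqref{weak} are finite signed measures applied to $f$, so \eqref{weak} holds for bounded Borel $f$. Decrease $T$ so that it is finite and $M_t$ is integrable up to $T$. Fix $\theta\in C_c^\infty[0,T)$ with $0\le\theta\le1$ and $\theta=1$ on $[0,T/2]$, and set
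\[N_h=I+\int_0^T\theta(t)e^{-qt}M_t\,dt.\]
The coefficients of $N_h-I$ and their derivatives tend to $0$ as $h\to0$. Taking $f=1$ gives $M_t1=-L1$, so
\begin{equation}\label{mass}
N_h1=P1+O(e^{-qT/2}).
\end{equation}

\begin{lem}\label{lem:source}
For almost every $y\in G$ there are a ball $G'\ni y$ and measures $r_h\ge0$ on $G'$, of mass at most $Ch^{-m}$, such that
\begin{equation}\label{res}
\Big|\int P^*v\,dr_h-N_h^*v(y)\Big|\le Ce^{-qT/2}\|v\|_\infty,\qquad v\in C_c^\infty(G').
\end{equation}
\end{lem}
We call such points $y$ \emph{good}.

\begin{proof}
Fix a ball $G'\Subset G$. The measure $\int_0^T\int_{G'}\P(Z_t^x\in\cdot)\,dx\,dt$ is finite. For almost every $y\in G'$ it therefore gives mass $O(\epsilon^d)$ to the ball of radius $\epsilon$ about $y$. Let $f$ be the uniform probability density on that ball. Along a sequence $\epsilon\to0$, the measures $u\,dx\,dt$ on $[0,T]\times\overline{G'}$ converge weakly to a finite measure $p\ge0$, and
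\[-\int(\partial_t+L^*)\varphi\,dp=\varphi(0,y)+\int M_t^*\varphi(t,y)\,dt.\]
Take $\varphi=\theta(t)e^{-qt}v(x)$, and let $r_h$ be the $x$-marginal of $q\theta e^{-qt}p$.
\end{proof}

Positivity now yields exponential moments.

\begin{lem}\label{lem:exp}
Let $y$ be good, and let $\eta\in\R^d$ satisfy $\ell(y,\eta)<1$. There is a neighborhood $U$ of $y$ such that $\int_Ue^{-\eta\cdot(x-y)/h}\,r_h(dx)\le Ch^{-m}$ for small $h$.
\end{lem}

\begin{proof}
By homogeneity there are $\epsilon,\delta>0$ such that $\ell(x,\xi)\le1-\epsilon$ whenever $|x-y|\le\delta$ and $\xi$ is within $\epsilon$ of the segment $[0,\eta]$. We take the $\delta$-ball about $y$ inside $G'$. Choose a smooth $\psi_0\ge0$ that vanishes near $y$, has $|\nabla\psi_0|\le\epsilon$, and is at least $2c>0$ for $|x-y|\ge\delta/2$. Choose a smooth $\Psi:\R\to\R$ with $0\le\Psi'\le1$, $\Psi\le c$, and $\Psi(s)=s$ near $0$. Put
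\[\psi(x)=\Psi(-\eta\cdot(x-y))-\psi_0(x),\qquad v=\chi e^{\psi/h},\]
where $\chi$ is a cutoff supported in the $\delta$-ball and equal to $1$ on the $\delta/2$-ball.

On the smaller ball,
\[P^*v=(1-\ell(x,-\nabla\psi)+O(h))e^{\psi/h}\ge\tfrac\epsilon2e^{\psi/h}.\]
Elsewhere $|P^*v|\le Ce^{-c/h}$. Also $\|v\|_\infty\le e^{c/h}$ and $|N_h^*v(y)|\le Ch^{-m}$. Since $\psi=-\eta\cdot(x-y)$ near $y$, the claim follows from \eqref{res}.
\end{proof}

Fix $y$, substitute $x=y+hz$, and expand coefficients in Taylor series. Differential operators then act on formal series
\[v=e^{-\zeta\cdot z}\sum_{k\ge0}h^kv_k(z),\qquad \zeta\in\C^d,\quad v_k\in\C[z].\]
Call $v$ a \emph{wave} at $y$, with exponent $\zeta$, if $P^*v=0$. We have $P^*=1-\ell(y,-\partial_z)+O(h)$, and a nonzero constant coefficient operator maps $e^{-\zeta\cdot z}\C[z]$ onto itself. Hence every $\zeta$ with $\ell(y,\zeta)=1$ is the exponent of a wave with $v_0=1$. A wave is \emph{admissible} if $y$ is good and $\zeta$ lies in the tube
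\[\cT_y=\{\zeta\in\C^d:\ell(y,\Re\zeta)<1\}.\]
For an operator $W$ we put $\langle W,v\rangle=(W^*v)|_{z=0}\in\C((h))$.

\begin{lem}\label{lem:wave}
Let $v$ be an admissible wave at $y$, and let $v^{[k]}$ be its truncation after $h^k$, regarded as a function of $x$. Then $N_h^*v^{[k]}(y)=O(h^{k-m})$.
\end{lem}

\begin{proof}
For small $\epsilon$, Lemma \ref{lem:exp} applies to the $2d$ vectors $\Re\zeta\pm\epsilon e_i$ on a common neighborhood $U$. Let $\chi\in C_c^\infty(U)$ equal $1$ near $y$. Taylor's formula gives
\[|P^*(\chi v^{[k]})|\le Ch^{k+1}(1+|z|)^Ce^{-\Re\zeta\cdot z}\le Ch^{k+1}\sum_{i,\pm}e^{-(\Re\zeta\pm\epsilon e_i)\cdot z}.\]
This covers the terms containing derivatives of $\chi$, because $h|z|$ is bounded below on their support. Since $\|\chi v^{[k]}\|_\infty\le e^{C/h}$, we conclude by \eqref{res}.
\end{proof}

Let $x(h)\in\R^p$ be bounded as $h\to0$, and let $\alpha_0,\dots,\alpha_p\in\R((h))$. Say that $x(h)$ satisfies $\sum_{i\ge1}\alpha_ix_i=\alpha_0$ \emph{to all orders} if, for every $k$, the error is $O(h^k)$ when the $\alpha_i$ are truncated far enough. Complex equations are split into real and imaginary parts.

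\begin{lem}\label{lem:lin}
Any system of linear equations that $x(h)$ satisfies to all orders has a solution in $\R((h))^p$. If this solution is unique, it is the asymptotic expansion of $x(h)$.
\end{lem}

\begin{proof}
The equations satisfied to all orders form a vector space over $\R((h))$ that does not contain $0=1$. So the system is consistent. If $\hat x$ is its only solution, each equation $x_i=\hat x_i$ belongs to its span.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:any}]
Fix a good $y$. By Lemma \ref{lem:wave}, the coefficients $\nu_\alpha$ of $N_h^*$ at $y$ satisfy
\begin{equation}\label{hom}
\sum_{|\alpha|<m}\nu_\alpha h^{-|\alpha|}\partial_z^\alpha v(0)=0
\end{equation}
to all orders, for every admissible wave at $y$. Since $\nu_0\to1$, Lemma \ref{lem:lin} shows that \eqref{hom} has a nonzero solution over $\R((h))$. For this solution put $\nu(\zeta)=\sum\nu_\alpha h^{-|\alpha|}(-\zeta)^\alpha$, a nonzero polynomial of degree less than $m$. We drop $y$ from the notation.

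(i) Let $\bar\nu(\zeta)$ be the lowest nonzero coefficient of $\nu$ in powers of $h$. Waves with $v_0=1$ show that $\bar\nu$ vanishes on $\{\ell=1\}\cap\cT$. So $\bar\nu$ is divisible by every irreducible factor of $1-\ell$ that has a zero in the open set $\cT$. By Euler's identity $1-\ell$ has no repeated factor. As $\deg\bar\nu<m$, some irreducible factor $g$, normalized by $g(0)=1$, has no zero in $\cT$.

Ellipticity and $d\ge2$ imply that $m=2n$ and that $\ell$ has constant sign. If $\ell<0$ then $\cT=\C^d$, which is impossible. So $\ell>0$. Let $\eta$ be real with $\ell(\eta)=1$. The top degree part of $g$ divides $\ell$, so $\lambda\mapsto g(\lambda\eta)$ has $\deg g$ roots. They are distinct $m$th roots of unity. Since $\lambda\eta\in\cT$ when $|\Re\lambda|<1$, they lie in $\{1,-1\}$.

If $\deg g=1$, a linear form takes only the values $\pm1$ on the connected symmetric set $\{\eta\in\R^d:\ell(\eta)=1\}$. This is impossible. Hence $g(\lambda\eta)=1-\lambda^2$ for all such $\eta$, which means that $g=1-a$ for a quadratic form $a$ with $\ell=a^n$. By continuity this holds at every point of $G$, and $a=\ell^{1/n}$ is smooth in $x$.

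(ii) We use the following form of the Bertini--Krull theorem \cite{BDN,S}. Let $d\ge2$, and let $R\in\R[\zeta_1,\dots,\zeta_d]$ be nonconstant and not of the form $Q_1(R_1)$ with real polynomials and $\deg Q_1\ge2$. Then $R-\lambda$ is absolutely irreducible for $\lambda$ transcendental over $\C$.

Write $L=Q_0(R(\partial))$ with such an $R$, taking $R=\zeta$ if $d=1$. Let $R_k$ be the top degree part of $R$, of degree $k$, and let $c\lambda^n$ be the leading term of $Q_0$. Then $m=kn$ and $\ell=cR_k^n$. By Hensel's lemma the roots of $Q_0(\lambda)=q$ are series $\phi_j=h^{-k}(\omega_j+O(h))\in\C((h))$, where the $\omega_j$ are the $n$ roots of $c\omega^n=1$. The polynomials
\[g_j(\zeta)=h^k(R(\zeta/h)-\phi_j)=R_k(\zeta)-\omega_j+O(h)\]
are irreducible over $\C((h))$ and pairwise coprime.

Suppose that $R_k-\omega_j$ has a zero $\zeta^0\in\cT$. By Euler's identity we may assume $\partial_1R_k(\zeta^0)\ne0$. Choose $\zeta_i\in\zeta_i^0+h\C[[h]]$ arbitrarily for $i\ge2$. Hensel's lemma gives $\zeta_1\in\zeta^0_1+h\C[[h]]$ with $g_j(\zeta)=0$. Then $e^{-\zeta\cdot z}$ is an admissible wave, so $\nu(\zeta)=0$. Thus the resultant of $g_j$ and $\nu$ with respect to $\zeta_1$ vanishes identically, and $g_j$ divides $\nu$.

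Since $\deg\nu<m$, this cannot happen for all $j$. Hence $R_k-\omega$ has no zero in $\cT$ for some $\omega=\omega_j$. Let $\eta$ be real with $|R_k(\eta)|=|\omega|$, so that $|\ell(\eta)|=1$. The $k$ roots of $\lambda^kR_k(\eta)=\omega$ have modulus one, and as before they lie in $\{1,-1\}$. So $k\le2$ and $\omega$ is real. If $k=2$, then $R_2(\eta)=\omega$ for every such $\eta$, so $R_2/\omega\ge0$. Take $A=(R(\partial)-R(0))/\omega$ and $Q(\lambda)=Q_0(\omega\lambda+R(0))$.
\end{proof}

\section{Factorization of $L-q$}
In this section we prove Theorem \ref{thm:main}. We already know that $\ell=a^n$, with $n\ge2$. Put
\[b=1+a+\dots+a^{n-1}=\prod_{\omega^n=1,\ \omega\ne1}(a-\omega).\]
Each $a-\omega$ is absolutely irreducible, because $d\ge2$. For $\omega\ne1$ it has a zero in $\cT_y$, namely $\sqrt\omega\,\eta$ with $\eta$ real and $a(y,\eta)=1$. In contrast, $1-a$ has no zero in $\cT_y$, because $\Re a(\zeta)\le a(\Re\zeta)$.

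Lemma \ref{lem:app} in the Appendix shows that $N_h$ has order at most $m-2$. So $N_h$ lies in the finite dimensional space $V$ of operators of order at most $m-2$ in the span of $I,M_1,\dots,M_J$.

The \emph{symbol} of $W=\sum_\alpha(h\partial)^\alpha\circ w_\alpha$, where the $w_\alpha$ are Laurent series in $h$ with smooth coefficients, is $W(x,\zeta)=\sum w_\alpha\zeta^\alpha$. Its \emph{leading symbol} is the lowest nonzero coefficient in powers of $h$. We reserve \emph{principal symbol} for the usual top order part. For a wave at $y$ with exponent $\zeta^0$, and for two operators $W,W'$, we have
\begin{equation}\label{calc}
\langle W,v\rangle=\sum_kh^kv_k(-\partial_\zeta)W(y,\zeta)\big|_{\zeta=\zeta^0},\qquad
W\circ W'=\sum_\alpha\frac{(-h)^{|\alpha|}}{\alpha!}\partial_x^\alpha W\,\partial_\zeta^\alpha W'.
\end{equation}

\begin{lem}\label{lem:N}
There is a unique $N\in V\otimes\R((h))$ such that $N1=P1$ and $\langle N,v\rangle=0$ for all admissible waves. Its symbol is $b+O(h)$, and it is the asymptotic expansion of $N_h$.
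\end{lem}

\begin{proof}
Existence follows from \eqref{mass} and Lemmas \ref{lem:wave} and \ref{lem:lin}. Let $W\ne0$ in $V\otimes\R((h))$ annihilate all admissible waves, and write its symbol as $h^k(w+O(h))$ with $w\not\equiv0$. At good points $w$ vanishes on $\{\ell=1\}\cap\cT_y$, so it is divisible by $b$. Since $\deg w\le m-2$, continuity gives $w=c(x)b$ on $G$. Hence $W1=h^k(c+O(h))\ne0$. This proves uniqueness. For $W=N$ it gives $k=0$ and $c=1$. The last assertion follows from Lemma \ref{lem:lin}.
\end{proof}

\begin{lem}\label{lem:fac}
We have $P=NE$, where $E$ has order two, symbol $1-a+O(h)$, and $E1=1$.
\end{lem}

\begin{proof}
Let $\cA=C^\infty(G)[\zeta][(1-a)^{-1}]$. The second formula in \eqref{calc} defines an associative product on $\cA[[h]]$. The first defines the pairing of $\cA[[h]]$ with admissible waves, since $1-a\ne0$ on $\cT_y$. We claim that
\begin{equation}\label{kill}
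\langle P\circ R,v\rangle=0,\qquad R\in\cA[[h]].
\end{equation}
Each coefficient of the left side depends only on finitely many $\zeta$-derivatives of coefficients of $R$ at $(y,\zeta^0)$. So it suffices to treat differential operators $R$, and for these $(PR)^*v=R^*P^*v=0$.

We now solve $P\circ R=N$ in $\cA[[h]]$, starting with $R_0=(1-a)^{-1}$. Suppose that
\[N-P\circ\sum_{j<k}h^jR_j=h^kw+O(h^{k+1}).\]
By \eqref{kill} and Lemma \ref{lem:N}, $w$ vanishes on $\{\ell=1\}\cap\cT_y$ for good $y$. Divide the numerator of $w$ by $b$ as a polynomial in $\zeta_1$; the leading coefficient of $b$ is smooth and positive. The remainder vanishes at good points, hence everywhere. So $R_k=w/(1-a^n)$ belongs to $\cA$, and the induction continues.

Since $R_0$ is invertible in $\cA$, the series $R$ has an inverse $E=\sum h^kE_k$, with $E_0=1-a$ and $P=N\circ E$. Suppose that $E_j$ is a polynomial of degree at most two for all $j<k$. Then the coefficient of $h^k$ in $P=N\circ E$ shows that $bE_k$ is a polynomial of degree at most $m$. As $b$ and $1-a$ are coprime, $E_k$ is a polynomial of degree at most two.

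Finally, $N(E1)=P1=N1$. On series of functions $N$ acts as $1+O(h)$, so it is injective. Hence $E1=1$.
\end{proof}

The principal symbols of $N$ and $E$ have product $-h^ma^n$. At each point $a$ is irreducible over $\R((h))$, because it has no nonzero isotropic vector there. So $E$ has principal symbol $-a/s$, where $s=h^{-2}(1+O(h))$ has smooth coefficients. Put $D=-sE$, $\cN=qN$, and $K=\cN\circ s^{-1}$. Then
\begin{equation}\label{KD}
L-q=KD,\qquad D=A_0+\beta\cdot\partial-s,\qquad \cN=K\circ s\in V\otimes\R((h)).
\end{equation}
Here $A_0=\sum a_{ij}(x)\partial_i\partial_j$ has symbol $a$, and $\beta\in C^\infty(G)[[h]]^d$. The principal symbols of $K$ and $D$ are $a^{n-1}$ and $a$. Their leading symbols are $b$ and $a-1$.

It remains to show that $D$ depends on $h$ only through an additive constant. Fix any $y\in G$ and replace smooth functions by their Taylor series at $y$. These lie in the fraction field $F$ of $\R[[x-y]]$. The form $a$ has no nonzero isotropic vector over $F$, as one sees by clearing denominators and taking terms of lowest degree.

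Write $\cN=\sum x_iV_i$, where $x_i\in\R((h))$ and the $V_i$ are $\R$-linearly independent operators over $F$. Let $\cO=\R[q,x_1,x_2,\dots]$, a finitely generated ring, and let $\Bbbk$ be its fraction field. The natural map $F\otimes_\R\Bbbk\to F((h))$ is injective. The principal symbol of $\cN$ is $sa^{n-1}$, so $s\in F\otimes\cO$. By \eqref{KD}, the coefficients of $K$ and $D$ lie in the fraction field $F\Bbbk$ of $F\otimes\Bbbk$.

\begin{lem}\label{lem:line}
There are $\phi=h^{-2}+O(1)\in\R((h))$ and $\kappa\in F$ such that $\cO=\R[\phi]$ and $s=\phi+\kappa$.
\end{lem}

\begin{proof}
Leading symbols multiply. This has the following consequence, which we use twice:
\begin{equation}\label{star}
W_1D+KW_2=0\ \text{ and }\ \operatorname{ord}W_2\le1\quad\Longrightarrow\quad W_1=W_2=0.
\end{equation}
Indeed, otherwise the irreducible polynomial $a-1$, which does not divide $b$, would divide a nonzero polynomial of degree at most one. The same argument applies over $F_\C=F\otimes\C$ to any pair with leading symbols $(a^n-1)/(a-\omega)$ and $a-\omega$.

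\emph{Step 1: $\Bbbk$ is algebraic over $\R(q)$.} Let $\delta$ be a derivation of $\Bbbk$ over $\R(q)$, extended $F$-linearly to $F\Bbbk$. It commutes with each $\partial_j$, so $(\delta K)D+K\,\delta D=0$. Since $\delta D$ has order at most one, \eqref{star} gives $\delta K=\delta D=0$. Hence $\delta s=0$, $\delta\cN=0$, and $\delta x_i=0$. So $\delta=0$. In characteristic zero, a finitely generated extension with no nonzero derivation is algebraic.

The Puiseux expansions of elements of $\Bbbk$ are given by $\R$-embeddings $\iota:\Bbbk\to\C((\tau))$, with $q\mapsto q_0+\tau^e$ at a point $q_0\in\C$, and with $q\mapsto\tau^{-em}$ at infinity. Each $\iota$ extends to an embedding $F\Bbbk\to F_\C((\tau))$ that commutes with the $\partial_j$. Thus $L-q^\iota=K^\iota D^\iota$.

\emph{Step 2: elements of $\cO$ have no pole at $q_0\in\C$.} Regard $K^\iota$ and $D^\iota$ as Laurent series in $\tau$ whose coefficients are differential operators over $F_\C$. Such operators form a ring without zero divisors, so orders of vanishing at $\tau=0$ add. Both orders are at most $0$, since the principal symbols are $a^{n-1}$ and $a$. Their sum is $0$. Hence $K^\iota$ and $D^\iota$ have no pole. Neither do $s^\iota=-D^\iota1$ and $\cN^\iota=K^\iota\circ s^\iota$. By the independence of the $V_i$, no $x_i^\iota$ has a pole.

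\emph{Step 3: the expansions at infinity.} Put $h=\tau^e$ and expand the symbols of $h^{m-2}K^\iota$ and $h^2D^\iota$ in powers of $\tau$. As in Step 2, neither has a pole. Their constant terms have product $a^n-1$. The constant term of $h^2D^\iota$ has top degree part $a$, so it equals $a-\omega$ with $\omega^n=1$.

Choose $\epsilon$ with $\epsilon^{-2}=\omega$. Then $\epsilon^m=1$, so replacing $h$ by $\epsilon h$ in \eqref{KD} gives a factorization with the same principal and leading symbols as $K^\iota D^\iota$. Subtracting the two factorizations and using \eqref{star}, we see that they coincide. Therefore
\[\xi^\iota=\xi(\epsilon h)\qquad\text{for all }\xi\in\cO.\]
When $\iota$ is the inclusion we may take $\epsilon=-1$. So all elements of $\cO$ are even in $h$.

Now let $\xi\in\cO\cap\R[[h]]$. All its conjugates are bounded at infinity and, by Step 2, at every finite point. The coefficients of its minimal polynomial over $\R(q)$ are thus rational functions without poles, so they are constant. Hence $\xi$ is algebraic over $\R$, and
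\begin{equation}\label{liou}
\cO\cap\R[[h]]=\R.
\end{equation}

\emph{Step 4.} Write $s=\phi+\sum f_i\xi_i$, where $\phi,\xi_i\in\cO$ and $1,f_1,f_2,\dots\in F$ are linearly independent over $\R$. Since $s=h^{-2}+O(h^{-1})$, evenness gives $\phi=h^{-2}+O(1)$ and $\xi_i=O(1)$. By \eqref{liou} the $\xi_i$ are constants. From any element of $\cO$ we can subtract a polynomial in $\phi$ to remove its negative powers of $h$. So \eqref{liou} also gives $\cO=\R[\phi]$.
\end{proof}

\begin{lem}\label{lem:beta}
The Taylor series of $\beta$ at $y$ does not depend on $h$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:line} we may treat $s$ as an indeterminate over $F$, with $\nabla s=\nabla\kappa$. The coefficients of $\cN$ and of $L-q$ are polynomials in $s$. Write $\cN=A_0^{n-1}\circ s+W$, where $W$ has order at most $m-3$ and coefficients in $F[s]$. Let $w(\xi)$ be its symbol of order $m-3$. Then
\begin{equation}\label{prod}
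L-q=(A_0^{n-1}+W\circ s^{-1})(A_0+\beta\cdot\partial-s).
\end{equation}
The terms of order $m-1$ show that $a^{n-1}\beta\cdot\xi+aw/s\in F[\xi]$. So $s\beta$ is a polynomial in $s$. Since $\beta=O(1)$ as $h\to0$, we get
\[\beta\cdot\xi=\beta_0(\xi)+\gamma(\xi)/s,\qquad w|_{s=0}=-a^{n-2}\gamma,\]
with linear forms $\beta_0,\gamma\in F[\xi]$.

Write $g'=\nabla\kappa\cdot\nabla_\xi g$ for $g\in F[\xi]$. Move all coefficients in \eqref{prod} to the left, and collect the coefficient of $s^{-2}$ among the terms of order $m-2$. Only three products contribute:
\[A_0^{n-1}\circ s^{-1}\gamma(\partial),\qquad W\circ s^{-1}A_0,\qquad W\circ s^{-2}\gamma(\partial).\]
Their contributions must add up to zero, so
\[0=-(a^{n-1})'\gamma+(a^{n-2}\gamma)'a-a^{n-2}\gamma^2=a^{n-2}\big(a\gamma'-\gamma(a'+\gamma)\big).\]
Here $\gamma'\in F$, while $\gamma$ and $a'+\gamma$ are linear forms. Since $a$ has no linear factor over $F$, we have $\gamma'=0$, and either $\gamma=0$ or $\gamma=-a'$. In the second case $0=\gamma'=-2a(\nabla\kappa)$. Then $\nabla\kappa=0$, and again $\gamma=0$.
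\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemmas \ref{lem:line} and \ref{lem:beta} hold at every $y$. So, for $k\ne0$, the coefficient of $h^k$ in $\beta$ vanishes and the coefficient of $h^k$ in $s$ has zero gradient. As $G$ is connected, $D=A-\phi$, where $A$ does not depend on $h$ and $\phi\in\R((h))$. Up to an additive constant, $\phi$ is the series of Lemma \ref{lem:line}. Since $q\in\R[\phi]$, we have $q=Q(\phi)$ for a real monic $Q$ of degree $n$.

Let $K_0=(Q(\phi)-Q(A))/(\phi-A)$. Then
\[L-Q(A)=(K-K_0)(A-\phi).\]
The left side does not depend on $h$. If it were nonzero, its leading symbol would be homogeneous and divisible by $a-1$, which is impossible. Hence $L=Q(A)$ and $K=K_0$. Since $s=\phi-A1$, the series $N=q^{-1}K_0\circ s$ is the right side of \eqref{can}. By Lemma \ref{lem:N} it is the asymptotic expansion of $N_h$. This gives \eqref{flat}, because changing the time cutoff contributes only exponentially small terms.
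\end{proof}

\section{The Clocks}
The first step below is the known time-fractional equation for an inverse subordinator; see \cite{Ch}. The passage from it to an equation of higher order follows the idea of \cite{BMN}.

\begin{proof}[Proof of Theorem \ref{thm:proc}]
(i) The function $v(s,x)=\E f(X^x(s))$ equals $e^{sA}f+\int_0^se^{rA}(\kappa f)\,dr$. So $\partial_sv=Av+\kappa f$. The subordinator has Laplace exponent $\psi(q)=q\int_0^{t_0}e^{-qt}\Pi(t)\,dt$, and
\[\int_0^\infty e^{-qt}\,\P(\Theta_t>s)\,dt=q^{-1}e^{-s\psi(q)}.\]
The Laplace transform of $u=\E f(X^x(\Theta_t))$ is therefore $\hat u=q^{-1}\psi\int_0^\infty e^{-s\psi}v\,ds$, and
\begin{equation}\label{frac}
(\psi-A)\hat u=q^{-1}(\psi+\kappa)f.
\end{equation}
Extend all functions by zero to $t<0$. Let $\mathfrak D=\partial_t(\Pi*\cdot)$ act on distributions on $(-\infty,t_0)\times\R^d$ that are supported in $t\ge0$. Then \eqref{frac} gives
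\[(\mathfrak D-A)u=1_{t>0}(\Pi+\kappa)f.\]
The operator $\mathfrak D$ commutes with $A$, and $Q(\mathfrak D)=\partial_t$ because $Q(\phi(q))=q$. Applying the polynomial $(Q(\mathfrak D)-Q(A))/(\mathfrak D-A)$ and using \eqref{can}, we obtain
\[(\partial_t-L)u=\delta_0(t)f+1_{t>0}M_t^{Q,A}f.\]
This is \eqref{weak}.

(ii) The terms of orders $m$, $m-1$, and $m-2$ in $L=Q(A)$ successively determine the second, first, and zeroth order coefficients of $A$. The only divisions needed are by powers of $a$, so $A$ is regular. Near $t=0$, each coefficient of $M_t-M_t^{Q,A}$ is a finite sum of functions $t^\gamma g(t)$ with $g$ analytic. By Watson's lemma and \eqref{flat}, its expansion at $0$ vanishes. Hence $M_t=M_t^{Q,A}$ on some interval $(0,t_1)$, with $t_1\le t_0$.

It remains to prove uniqueness of bounded solutions. The difference of two of them, extended by zero to $t<0$, solves $\partial_tw=Lw$ on $(-\infty,t_1)\times\R^d$. Mollify $w$ in $t$ and multiply it by $\rho=\exp(-\sqrt{1+|x|^2})$. The result is a smooth $L^2$-valued solution of $W'=L_\rho W$, where $L_\rho=\rho L\rho^{-1}$ is regular. Elliptic regularity gives $W(t)\in H^m$. By G\aa rding's inequality, one of $\pm L_\rho$ generates an analytic semigroup on $L^2$ with domain $H^m$. So $W$ is real analytic in $t$. It vanishes for large negative $t$, hence everywhere. Thus $w=0$ almost everywhere. Letting $f$ run through a countable determining class completes the proof.
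\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BTP}]
Here $N_h-I$ is a multiple of $M$, so $N-I\in\R((h))M$. Its leading symbol $a+\dots+a^{n-1}$ must then be homogeneous, and so $n=2$. Complete the square to write $L=A_1^2+c_0$, and put $\kappa=-A_11$. By \eqref{can},
\[q(N-I)=\phi\,(A_1+\kappa)+(A_1\circ\kappa-c_0).\]
Since $1$ and $\phi$ are linearly independent, both operators in parentheses are real multiples of $M$. Thus $A_1\circ\kappa-c_0=\kappa_0(A_1+\kappa)$ for a constant $\kappa_0$. Comparing principal symbols gives $\kappa=\kappa_0$, and then $c_0=-\kappa_0^2$. With $A=\sqrt2(A_1+\kappa_0)$ and $\mu=-\sqrt2\kappa_0$, we get $A1=0$, $L=\frac12A^2+\mu A$, and $M\in\R A$.

Conversely, the clock $\sup_{s\le t}(B(s)+\mu s)$, taken at an independent exponential time of rate $q$, is exponential with rate $\psi=\sqrt{\mu^2+2q}-\mu$. So \eqref{frac} holds with $\kappa=0$. Apply $\frac12(\psi+A)+\mu$ and use $\frac12\psi^2+\mu\psi=q$. This gives
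\[(q-L)\hat u=f+\frac{\psi}{2q}Af.\]
The function $\psi/(2q)$ is the Laplace transform of $c_\mu$. The same computation shows that $c_\mu(t)A$ is the canonical memory.

If $c(t)$ is a power of $t$, then \eqref{flat} and Watson's lemma give $c(t)M=c_\mu(t)A$ near $0$. Since $c_\mu(t)=(2\pi t)^{-1/2}-\mu/2+o(1)$, this forces $\mu=0$, and the equation is \eqref{AZ}. Finally, $\sup_{s\le t}B(s)$ has the law of $|B(t)|$, and the uniqueness argument above applies on all of $(0,T)$.
\end{proof}

\section{A New Fourth Order PDE Connection}
We now prove Theorem \ref{thm:new}. Put $r=x_1$, $\Delta_\perp=\sum_{j\ge2}\partial_j^2$, and
\[\mathcal V=r^{10}\Delta_\perp-\tfrac{425}{12}r^{-2},\qquad H=\partial_r^2+\mathcal V,\qquad U=256r^{-4}.\]
Then $L=H^2-4U$. Suppose that $L$ were a polynomial in a second order operator. Completing the square, we could write $L=A^2+c$ where $A$ has the principal symbol of $H$. If $A\ne H$, then $A^2-H^2$ has order at least two. If $A=H$, then $U$ is constant. Both are impossible.

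The factorization below uses Mironov's identity for commuting ordinary differential operators of rank two \cite{Mi}. Our choice of coefficients makes that identity independent of the transverse operator $\Delta_\perp$.

\begin{lem}\label{lem:ex}
Let $w=q-U$, $g=w^2$, and $S=gH-g'\partial_r+\frac12g''$, where primes denote $r$-derivatives. Then $S^2-q^5=w^4(L-q)$.
\end{lem}

\begin{proof}
The operator $\Delta_\perp$ commutes with everything here and can be treated as a constant. For any $g(r)$, direct expansion gives $S^2=g^2H^2+\Xi$, where
\[\Xi=\tfrac14g''^2-\tfrac12g'g'''+\tfrac12gg''''+(2gg''-g'^2)\mathcal V+gg'\mathcal V'.\]
For our $g$ we have
\begin{align*}
rg'&=8Uw,& r^2g''&=32U^2-40Uw,\\
r^3g'''&=240Uw-480U^2,& r^4g''''&=6240U^2-1680Uw.
\end{align*}
The first three terms of $\Xi$ add up to
\[r^{-4}(256U^4+1280U^3w+2560U^2w^2-840Uw^3).\]
The last two add up to $8Uw^3r^{-2}(r\mathcal V'-10\mathcal V)=3400\,r^{-4}Uw^3$. Since $256r^{-4}=U$ and $U+w=q$,
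\[\Xi=U^5+5U^4w+10U^3w^2+10U^2w^3=q^5-w^4(q+4U).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:new}]
For large $q$, Lemma \ref{lem:ex} gives $L-q=KD$, with
\[D=w^{-2}(S-q^{5/2}),\qquad K=w^{-4}(S+q^{5/2})\circ w^2.\]
Put $s=-D1$ and $A_0=\partial_r^2+r^{10}\Delta_\perp$. A computation gives $w^{-1}D\circ w=A_0-\Phi$, where
\[\Phi=\frac{q^{5/2}}{w^2}+\frac{425}{12r^2}-\frac{2w''}{w}+\frac{w'^2}{w^2}.\]
Each of $\Phi$, $s$, and $K$ has the form $q^{1/2}+O(1)$. The remainders are power series in $q^{-1/2}$ that converge uniformly on $\overline G$, together with their $x$-derivatives.

Let $X$ be the diffusion with generator $A_0$, started at $x\in G$, and let $\tau$ be its exit time from $G$. Put $I_\sigma=\int_0^\sigma\Phi(X_{\sigma'})\,d\sigma'$ and
\begin{equation}\label{FK}
\hat u=\E\Big[\int_0^\tau\frac{w(x)s(X_\sigma)}{q\,w(X_\sigma)}e^{-I_\sigma}f(X_\sigma)\,d\sigma+\frac{w(x)}{q\,w(X_\tau)}e^{-I_\tau}f(X_\tau)\Big].
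\end{equation}
By the Feynman--Kac formula, $\hat u$ is the unique solution of $-D\hat u=sf/q$ in $G$ with boundary values $f/q$. In particular, $\hat u=1/q$ when $f=1$.

We invert the Laplace transform in \eqref{FK}. The two fractions are convergent series in $q^{-1/2}$ with leading terms $q^{-1/2}$ and $q^{-1}$. So they are transforms of functions that are bounded by $Ct^{-1/2}e^{Ct}$ and positive on an interval $(0,T]$, uniformly in the space variables.

Next write $\Phi=q^{1/2}+\Phi_0(x)+\int_0^\infty e^{-qt}\rho_x(t)\,dt$, where $|\rho_x(t)|\le Ct^{-1/2}e^{Ct}$. Then $e^{-I_\sigma}$ is the transform of the signed measure
\[\pi_\sigma=e^{-\int_0^\sigma\Phi_0(X)}\;\lambda_\sigma*\exp_*\Big(-\int_0^\sigma\rho_{X_{\sigma'}}\,d\sigma'\Big).\]
Here $\lambda_\sigma$ is the stable law with transform $e^{-\sigma\sqrt q}$, and $\exp_*$ is the convolution exponential. For large $q_0$ we have $\int e^{-q_0t}|\pi_\sigma|(dt)\le e^{-\sigma}$. The restriction of $\pi_\sigma$ to $[0,T]$ is unchanged if $\rho$ is replaced by $\rho1_{[0,T]}$. After this replacement, and for small $T$, the measure $\pi_\sigma$ is a positive multiple of the infinitely divisible law with L\'evy density
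\[\frac{\sigma\,t^{-3/2}}{2\sqrt\pi}-1_{[0,T]}(t)\int_0^\sigma\rho_{X_{\sigma'}}(t)\,d\sigma'\ge0.\]
So $\pi_\sigma\ge0$ on $[0,T]$, with $T$ independent of $\sigma$ and of the path.

By Fubini's theorem, $\hat u$ is the transform of $u(t,x)=\int f(y)\,p_t(x,dy)$, for signed kernels $p_t$ that are nonnegative when $t<T$. Taking $f=1$ shows that they have mass one for almost every $t$. After a change on a null set they are the laws of random variables $Z_t^x$, $t<T$. Finally,
\[(q-L)\hat u=-KD\hat u=q^{-1}K(sf)=f+\sum_{j\ge1}\Gamma(j/2)\,q^{-j/2}M_jf,\]
a convergent series whose operators $M_j$ have order at most two. Inverting the transform gives \eqref{weak}.
\end{proof}

\appendix
\section*{Appendix}
\setcounter{section}{1}\setcounter{equation}{0}\setcounter{lem}{0}
We prove the bound on the order of $N_h$ used in Section 2. As in B\^ocher's theorem, the reason is that a positive solution cannot have a dipole singularity.

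\begin{lem}\label{lem:app}
Let $d\ge2$, let $L$ be elliptic, and suppose that \eqref{PDE} has a probabilistic solution. Then $N_h$ has order at most $m-2$.
\end{lem}

\begin{proof}
Fix $h$ and a good point $y$. By Theorem \ref{thm:any}(i), after an affine change of variables we may assume that $y=0$ and $\ell(0,\partial)=\Delta^n$. Let $p$ be a real homogeneous polynomial of degree $m-1$, and put
\[g(x)=p(x)\log|x|+\Lambda|x|^{m-1}.\]
Near $0$, the derivatives of $g$ of order at most $m-2$ are bounded. Those of order $m-1$ are $\partial^\alpha p\,\log|x|+O(1)$. Those of order $m$ are homogeneous of degree $-1$, and so are locally integrable. Moreover,
\[\Delta^n|x|^{m-1}=|x|^{-1}\prod_{j=1}^n(2j-1)(2j-3+d),\]
and the product is positive. For large $\Lambda$ we therefore have $\Delta^ng\ge|x|^{-1}$.

Let $g_\epsilon$ be the convolution of $g$ with a standard mollifier supported in the ball of radius $\epsilon$. Near $0$,
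\[L^*g_\epsilon\ge\frac{1-C|x|}{|x|+\epsilon}-C\big(1+|\log(|x|+\epsilon)|\big)\ge-C,\]
uniformly in $\epsilon$. Apply \eqref{res} to $v=\chi g_\epsilon$, where $\chi$ is a fixed cutoff equal to $1$ near $0$. Since $r_h\ge0$ and $P^*v\le C$, the numbers $N_h^*g_\epsilon(0)$ are bounded above.

On the other hand, $N_h^*g_\epsilon(0)=(\nu(\partial)p)\log\epsilon+O(1)$, where $\nu(\partial)$ is the part of order $m-1$ of $N_h^*$ at $0$. Hence $\nu(\partial)p\ge0$. This holds for both $p$ and $-p$, and for every $p$, so $\nu=0$. Good points are dense, and the lemma follows by continuity.
\end{proof}

\end{document}
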